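\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title[Surjections on $C(\lambda)$]{The ordinals $\lambda$ for which every surjection on $C(\lambda)$ preserves $C(\lambda)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all infinite ordinals $\lambda$, countable or not, for which some operator from $C(\lambda)$ onto itself preserves no copy of $C(\lambda)$. If $\omega^{\omega^\alpha}\le\lambda<\omega^{\omega^{\alpha+1}}$, such an operator exists exactly when $2\le\alpha<\omega_1$ and $\alpha\ne\omega^\alpha$. For uncountable $\lambda$ the identity of $C(\lambda)$ factors through every surjection from a space $C(\theta)$ onto $C(\lambda)$. If $\alpha$ is uncountable and is not a regular cardinal, the identity of $C(\omega^{\omega^\alpha})$ even factors through every operator between ordinal spaces whose Szlenk index exceeds $\omega^\alpha$.
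\end{abstract}

\maketitle

An operator \emph{preserves} a Banach space $Y$ if it is an isomorphism on some subspace isomorphic to $Y$. Surjections on $C(\omega)$ and on $C(\omega^\omega)$ always preserve the space, \cite{P}, \cite{A1}. Alspach \cite{A2} found that this fails for $C(\omega^{\omega^2})$, and Gasparis extended the example to the spaces $C(\omega^{\omega^{\alpha+1}})$, $1\le\alpha<\omega_1$ (see \cite{A3}). The main theorem of \cite{A3} gives such an example on $C(\omega^{\omega^\alpha})$ for every countable $\alpha\ge2$ which is not a power of $\omega$. In the other direction, a theorem of Bourgain \cite{B} excludes examples when $\alpha=\omega^\alpha<\omega_1$. These results leave open the other infinite powers of $\omega$, beginning with $\alpha=\omega$, and they do not apply to uncountable ordinals. For $C(\omega_1)$ it follows from the work of Kania, Koszmider and Laustsen, \cite{KL1}, \cite{KKL}, that there is no example.

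In this paper we settle the question for all ordinals (Theorem \ref{main}). Most of the work concerns uncountable $\lambda$, where the answer is not the one suggested by the countable case. For instance, $\omega_1^\omega=\omega^{\omega^{\omega_1+1}}$ has the same form as the ordinals treated by Alspach and Gasparis. Nevertheless we show that for \emph{every} uncountable $\lambda$ the identity of $C(\lambda)$ factors through every surjection from a space $C(\theta)$ onto $C(\lambda)$ (Theorem \ref{unc}). The proof also shows that, for uncountable $\alpha$ other than regular cardinals, the Szlenk index decides exactly which operators between ordinal spaces preserve $C(\omega^{\omega^\alpha})$ (Theorem \ref{szl}). For countable ordinals we construct the missing examples, and they preserve no larger ordinal space than Bourgain's theorem requires.

The uncountable case rests on splitting a measure into a stationary part and a moving part. For operators on $C(\omega_1)$ this splitting underlies the ideal of Loy and Willis \cite{LW}. Arguments by closing off and passing to closed unbounded sets were used in this setting by Alspach and Benyamini \cite{AB} and in \cite{KL1}, \cite{KKL}. Our contribution is a quantity which does not decrease when the splitting is iterated, so that the iteration can be carried to any ordinal height with fixed constants. The closest predecessor of Theorem \ref{szl} is the characterization in \cite{KL2} of the operators on $C(\omega_1)$ with uncountable Szlenk index. Our countable examples are a probabilistic development of the idea in \cite{A2}, \cite{A3} of leaving part of the mass behind at each stage.

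We use real scalars. $C(\gamma)$ is the space of continuous functions on the ordinal interval $[1,\gamma]$, and $C_0(\gamma)$ is the subspace of functions vanishing at $\gamma$. The dual of $C(\gamma)$ is $\ell_1([1,\gamma])$, and $\supp\mu$ denotes the countable set of atoms of $\mu$. A point of a compact space $S$ has \emph{rank} $\rho$ in $S$ if it is an isolated point of the derived set $S^{(\rho)}$. We need the following part of the isomorphic classification, \cite{BP}, \cite{GO}, \cite{K}. If $\omega^{\omega^\alpha}\le\lambda<\omega^{\omega^{\alpha+1}}$, then $C(\lambda)$ is isomorphic to $C(\omega^{\omega^\alpha})$, unless $\omega^{\omega^\alpha}$ is an uncountable regular cardinal $\kappa$ (equivalently, $\alpha=\kappa$). In that case $C(\lambda)$ is isomorphic to $C(\kappa\nu)$ for some cardinal $\nu$ with $1\le\nu\le\kappa$. All arithmetic is ordinal arithmetic.

\section{Measures at Ordinals of Uncountable Cofinality}

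In this section and the next, $K=[1,\theta]$, $T:C(\theta)\to C(\theta')$ is an operator, and $\mu_\xi=T^*\delta_\xi$ for $\xi\in[1,\theta']$. The map $\xi\mapsto\mu_\xi$ is w$^*$-continuous. Thus $\mu_\xi(G)$ is continuous in $\xi$ for each clopen $G\subset K$, and $\|\mu_\xi-m\|$ is lower semicontinuous in $\xi$ for each measure $m$.

Call an ordinal \emph{long} if its cofinality is uncountable. When a long $t\le\theta'$ is given, a statement about $\xi$ holds \emph{eventually} if it holds on some interval $(t',t)$ with $t'<t$. Fewer than $\cf t$ statements, each of which holds eventually, eventually hold together.

A sequentially continuous real function $\varphi$ on $[1,t)$ is eventually constant. Indeed, otherwise there is an $\epsilon>0$ such that its oscillation on every tail exceeds $\epsilon$. There is then an increasing sequence with $|\varphi(\xi_{2n})-\varphi(\xi_{2n+1})|>\epsilon$, which is impossible because the sequence converges in $[1,t)$. In particular, for clopen $G$ we have $\mu_\xi(G)=\mu_t(G)$ eventually.

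The first lemma splits $\mu_t$ into a stationary part $b_t$ and a moving part $a_t$.

\begin{lemma}\label{split}
Let $t\le\theta'$ be long. There is a measure $b_t$ with $\|b_t\|\le\|T\|$ such that, for each $x\in K$, $\mu_\xi(x)=b_t(x)$ eventually. With $a_t=\mu_t-b_t$ the following hold.
\begin{enumerate}
\item Every point of $\supp a_t$ has cofinality at least $\cf t$.
\item Eventually $\|\mu_\xi\|=\|b_t\|+\|\mu_\xi-b_t\|\ge\|\mu_t\|$ and, if $\xi$ is long, $\|b_\xi\|=\|b_t\|+\|b_\xi-b_t\|$.
\item If $t_0<t_1<\cdots$ are long, then $a_{t_n}(x)\to0$ for each $x\in K$.
\item There are arbitrarily large $\xi<t$ with $\|\mu_\xi-b_t\|\le\|a_t\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cf x<\cf t$; this includes isolated $x$. Take a cofinal subset $Y$ of $[0,x)$ with $|Y|<\cf t$. Eventually $\mu_\xi(y,x]=\mu_t(y,x]$ for all $y\in Y$, and hence $\mu_\xi(x)=\mu_t(x)$.

Suppose that $x$ is long. Any countably many measures vanish on a common interval $(y,x)$, so their values at $x$ are their values on the clopen set $(y,x]$. Therefore $\xi\mapsto\mu_\xi(x)$ is sequentially continuous on $[1,\theta']$, and so it is eventually constant.

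Every $x$ falls under one of these cases. Thus $b_t(x)$ is defined and (1) holds. Summing over finite sets gives $\|b_t\|\le\|T\|$.

Eventually $\mu_\xi$ agrees with $b_t$ on the countable set $\supp b_t$, and then so does $b_\xi$ for long $\xi$. This gives the equalities in (2). The inequality holds because, for each $n$, $\|\mu_\xi\|>\|\mu_t\|-1/n$ eventually.

In (3) we may assume by (1) that $x$ is long. Choose $\xi_n\in(t_{n-1},t_n)$ with $\mu_{\xi_n}(x)=b_{t_n}(x)$. The sequences $(\xi_n)$ and $(t_n)$ have the same limit, so $a_{t_n}(x)=\mu_{t_n}(x)-\mu_{\xi_n}(x)\to0$.

For (4) put $m_\xi=\mu_\xi-b_t$. Starting as high as we wish, choose $\xi_0<\xi_1<\dots<t$ such that
\[
m_{\xi_n}(z)=0\quad\text{and}\quad m_{\xi_n}[1,z]=a_t[1,z]
\qquad\text{for }z\in Z_n=\{\theta\}\cup\bigcup_{k<n}\supp m_{\xi_k}.
\]
Let $\xi=\sup\xi_n<t$ and $Z=\bigcup Z_n$. For $y\in K$ let $y^*=\min(Z\cap[y,\theta])$. For large $n$ the measure $m_{\xi_n}$ vanishes on $[y,y^*]$, and so $m_{\xi_n}[1,y]=a_t[1,y^*]$. Hence $m_\xi[1,y]=a_t[1,y^*]$ for all $y$. The norm of a measure is the variation of its distribution function, and $y\mapsto y^*$ is nondecreasing. Therefore $\|m_\xi\|\le\|a_t\|$.
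\end{proof}

Next we separate the moving parts at different points by clopen sets.

\begin{lemma}\label{sep}
Let $\nu$ be an infinite cardinal, let $(t_j)_{j<\nu}$ be a strictly increasing family of long points of $[1,\theta']$, and let $\delta>0$. Suppose that $\nu$ is regular, or that $\cf t_j>\nu$ for all $j$. Then there are a set $J\subset\nu$ of cardinality $\nu$ and disjoint clopen sets $H_j$, $j\in J$, with $|a_{t_j}|(K\setminus H_j)<\delta$.
\end{lemma}

\begin{proof}
After passing to a subfamily of size $\nu$, we can choose disjoint finite sets $F_j\subset\supp a_{t_j}$ with $|a_{t_j}|(K\setminus F_j)<\delta$. For $\nu=\omega$ this follows from Lemma \ref{split}(3) by a gliding hump argument. For $\nu>\omega$ the same assertion shows that each point lies in only countably many of the supports. Each support therefore meets only countably many others, and $\nu$ of them are pairwise disjoint.

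It suffices to arrange that $Z=\bigcup F_j$ is discrete. The intervals $(\sup(Z\cap[1,x)),x]$, $x\in Z$, are then disjoint clopen neighborhoods of the points of $Z$, and we let $H_j$ be the union of those with $x\in F_j$. If $\nu=\omega$, or if $\cf t_j>\nu$ for all $j$, then each point of $Z$ has cofinality greater than $|Z|$ by Lemma \ref{split}(1), so $Z$ is discrete.

Let $\nu$ be regular and uncountable. Passing to a subfamily, we may assume that $F_j=\{x_j^1,\dots,x_j^k\}$ with $k$ fixed, and that each map $j\mapsto x_j^l$ is strictly increasing. Its supremum $x^l$ has cofinality $\nu$. By a recursive choice of a further subfamily we get
\[
x_j^l>y_j^l:=\sup\bigl(\{x^m:x^m<x^l\}\cup\{x_i^m:i<j,\ x^m=x^l\}\bigr)
\]
for all $j$ and $l$. Then $(y_j^l,x_j^l]$ misses every $F_i$ with $i\ne j$, so $Z$ is discrete.
\end{proof}

For long $s\le\theta'$ and $G\subset K$ define
\[
\Phi(s,G)=a_s(G)+\|b_s\|.
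\]
The next lemma shows that we can pass from a long point to points below it, and from a clopen set to disjoint clopen subsets, without decreasing $\Phi$.

\begin{lemma}\label{block}
Let $t\le\theta'$ be long, $\kappa=\cf t$ and $t'<t$. Let $G\subset K$ be clopen and let $F$ be a finite subset of $G\cap\supp a_t$. For each $i<\kappa$ let $\mathcal A_i$ be a family of nonempty countable sets such that every tail of $[1,t)$ contains a member of $\mathcal A_i$. Then there are sets $A_i\in\mathcal A_i$ contained in $(t',t)$, with $\sup A_i<\min A_{i'}$ for $i<i'$, and a continuous map $p:G\to[1,\kappa]$, such that for $G_i=p^{-1}(i+1)$ and $\xi\in A_i$,
\begin{enumerate}
\item $(\mu_\xi-b_t)(G_i)=a_t(F)$;
\item $\Phi(\xi,G_i)\ge\Phi(t,F)$ if $\xi$ is long.
\end{enumerate}
\end{lemma}

\begin{proof}
Increase $t'$ so that Lemma \ref{split}(2) holds on $(t',t)$. Each $x\in F$ has cofinality at least $\kappa$. Choose disjoint intervals $(x_0,x]\subset G$, $x\in F$, such that $a_t$ and $b_t$ vanish on $(x_0,x)$. We define the sets $A_i$ and increasing families $(x_i)_{i<\kappa}$ below each $x\in F$ by recursion.

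Suppose that the points $x_i<x$ are given. Eventually $\mu_\xi(x_i,x]=\mu_t(x_i,x]=\mu_t(x)$ and $\mu_\xi(x)=b_t(x)$, so that
\[
\mu_\xi(x_i,x)=a_t(x)\qquad(x\in F).
\]
Choose $A_i\in\mathcal A_i$ in a tail of $(t',t)$ on which this holds and which lies above the supremum of the earlier sets. Then choose $x_{i+1}\in(x_i,x)$ so that all $\mu_\xi$, $\xi\in A_i$, vanish on $(x_{i+1},x)$. At a limit $i<\kappa$ put $x_i=\sup_{i'<i}x_{i'}$, which is less than $x$.

For $y\in(x_0,x]$ let $p(y)$ be the least $i<\kappa$ with $y\le x_i$, if there is one. Let $p=\kappa$ on the rest of $G$. For $i<\kappa$ the set $p^{-1}[1,i]=\bigcup_{x\in F}(x_0,x_i]$ is clopen, so $p$ is continuous. Also $G_i=\bigcup_{x\in F}(x_i,x_{i+1}]$. Thus $b_t(G_i)=0$ and $\mu_\xi(G_i)=a_t(F)$ for $\xi\in A_i$, which proves (1). If $\xi$ is long, then by Lemma \ref{split}(2)
\[
a_\xi(G_i)=a_t(F)-(b_\xi-b_t)(G_i)\ge a_t(F)-\|b_\xi\|+\|b_t\|,
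\]
which is (2).
\end{proof}

\begin{definition}
A \emph{system of length $\gamma$} in a clopen set $G\subset K$ consists of a continuous map $q:G\to[1,\gamma]$ and a strictly increasing family of \emph{points} $s_\eta\in[1,\theta']$, indexed by the successor ordinals $\eta\le\gamma$.
\end{definition}

Systems can be concatenated. Let $\kappa$ be a limit ordinal and let $p:G\to[1,\kappa]$ be continuous. Suppose that for each $i<\kappa$ we have a system $(q_i,(s^i_\eta))$ of length $\gamma_i$ in $p^{-1}(i+1)$, and that the points of each system precede those of all later ones. Put $\Gamma_i=\sum_{i'<i}\gamma_{i'}$. Define $q=\Gamma_i+q_i$ on $p^{-1}(i+1)$, and $q=\Gamma_i$ on $p^{-1}(i)$ for limit $i\le\kappa$. For $i<\kappa$ and $0\le\eta<\gamma_i$ the set
\[
q^{-1}[1,\Gamma_i+\eta]=p^{-1}[1,i]\cup q_i^{-1}[1,\eta]
\]
is clopen, so $q$ is continuous. With $s_{\Gamma_i+\eta}=s^i_\eta$ we obtain a system of length $\Gamma_\kappa$ in $G$, and $q^{-1}(\Gamma_i+\eta)=q_i^{-1}(\eta)$ for successor $\eta\le\gamma_i$. This applies in particular to any sequence of disjoint clopen subsets $G_0,G_1,\dots$ of $G$: take $p=n+1$ on $G_n$ and $p=\omega$ elsewhere.

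Call $\beta$ \emph{admissible} if it is zero, a successor or long. A point of rank $\rho>0$ in a closed set of ordinals has the cofinality of $\omega^\rho$. Hence a point of rank $\omega_1(1+\beta)$ is long if $\beta$ is admissible. Its cofinality is $\cf\beta$ if $\beta$ is long, and $\omega_1$ otherwise.

\begin{lemma}\label{system}
Let $S\subset[1,\theta']$ be closed, let $\beta$ be admissible, and let $s$ have rank $\omega_1(1+\beta)$ in $S$. Let $s'<s$, let $G\subset K$ be clopen and let $r<\Phi(s,G)$. Then there is a system $(q,(s_\eta))$ of length $\omega_1^\beta$ in $G$ whose points are long, lie in $S\cap(s',s]$, and satisfy $\Phi(s_\eta,q^{-1}(\eta))>r$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. For $\beta=0$ take $q=1$ and $s_1=s$. Let $\beta>0$ and $\kappa=\cf s$. Choose admissible ordinals $\beta_{i,n}<\beta$, for $i<\kappa$ and $n<\omega$, as follows.
\begin{itemize}
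\item If $\beta$ is long, let $\beta_{i,n}=\beta_i$, where the $\beta_i$ are successors increasing strictly to $\beta$.
\item If $\beta=\beta'+1$ and $\beta'$ is admissible, let $\beta_{i,n}=\beta'$.
\item If $\beta=\beta'+1$ and $\cf\beta'=\omega$, let $(\beta_{i,n})_n$ be successors increasing strictly to $\beta'$.
\end{itemize}
In each case
\begin{equation}\label{lengths}
\sum_{i<\kappa}\sum_{n<\omega}\omega_1^{\beta_{i,n}}=\omega_1^\beta,
\end{equation}
and the inner sums do not change on passing to subsequences.

Choose a finite $F\subset G\cap\supp a_s$ and $\delta>0$ with $\Phi(s,F)>r+\delta$. The points of $S$ of any fixed rank less than that of $s$ are cofinal in $s$. So we may apply Lemma \ref{block} at $s$, taking for $\mathcal A_i$ the strictly increasing sequences below $s$ whose $n$th term has rank $\omega_1(1+\beta_{i,n})$ in $S$. We obtain $p$, sets $G_i$, and successive sequences $(s_{i,n})_n$ in $(s',s)$ with $\Phi(s_{i,n},G_i)>r+\delta$.

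Fix $i$. Apply Lemma \ref{sep} to $(s_{i,n})_{n\ge1}$ and intersect the resulting sets with $G_i$. For infinitely many $n$ this gives disjoint clopen sets $G_{i,n}\subset G_i$ with $\Phi(s_{i,n},G_{i,n})>r$. For each of these $n$ the inductive hypothesis gives a system of the required kind in $G_{i,n}$, of length $\omega_1^{\beta_{i,n}}$, with points in $(s_{i,n-1},s_{i,n}]$. Concatenate these systems over $n$, and then concatenate over $i$ by means of $p$. By \eqref{lengths} the result has length $\omega_1^\beta$.
\end{proof}

\section{Construction of the Factorizations}

A system yields a factorization when the measure at each of its points, after subtraction of one fixed measure, is nearly concentrated on the corresponding fiber.

\begin{definition}
Let $\gamma$ be a limit ordinal and $\delta>0$. A long point $t\le\theta'$ is \emph{$(\gamma,\delta)$-good} if the following holds. For every $t'<t$ and every clopen $H$ with $|a_t|(K\setminus H)<\delta$, there are a continuous $h:K\to\{-1,1\}$ and a system $(q,(s_\eta))$ of length $\gamma$ in $H$, with points in $(t',t)$, such that for all successor $\eta<\gamma$
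\begin{equation}\label{good}
\|\mu_{s_\eta}-b_t\|\le\|a_t\|+\delta,\qquad
\int_{q^{-1}(\eta)}h\,d(\mu_{s_\eta}-b_t)\ge\|a_t\|-3\delta.
\end{equation}
\end{definition}

\begin{lemma}\label{sum}
For $j\in J$ let $t_j$ be $(\gamma_j,\delta)$-good, with $\|a_{t_j}\|\ge15\delta$. Suppose that there are disjoint nonempty intervals $(t_j',t_j]$ and disjoint clopen sets $H_j$ with $|a_{t_j}|(K\setminus H_j)<\delta$. Then the identity of $E=(\sum_{j\in J}C_0(\gamma_j))_{c_0}$ factors through $T$.
\end{lemma}

\begin{proof}
Let $h_j$, $q_j$ and $(s^j_\eta)$ be given by the definition, and put $c_j=\|a_{t_j}\|$. Extend $\eta\mapsto s^j_\eta$ by suprema to a continuous map $\sigma_j:[1,\gamma_j]\to(t_j',t_j]$. Define $U:E\to C(\theta)$ and $V:C(\theta')\to E$ by
\[
U(f_j)_j=\sum_j1_{H_j}\,h_j\,(f_j\circ q_j),\qquad
Vg=\Bigl(c_j^{-1}\bigl(g\circ\sigma_j-g(\sigma_j(\gamma_j))\bigr)\Bigr)_j.
\]
The sum converges uniformly and $\|U\|\le1$. A continuous function on $[1,\theta']$ has oscillation exceeding a given positive number on only finitely many of the intervals $(t_j',t_j]$, because an increasing sequence of these intervals converges to a point. Hence $V$ is a bounded operator into $E$.

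Let $f=(f_j)$ have norm at most one and let $\eta<\gamma_j$ be a successor. By \eqref{good} the measure $m=\mu_{\sigma_j(\eta)}-b_{t_j}$ has variation at most $4\delta$ off $q_j^{-1}(\eta)$, and $\int_{q_j^{-1}(\eta)}h_j\,dm$ is within $3\delta$ of $c_j$. Therefore
\[
\bigl|TUf(\sigma_j(\eta))-b_{t_j}(Uf)-c_jf_j(\eta)\bigr|\le7\delta.
\]
By continuity this holds for all $\eta\in[1,\gamma_j]$. Subtracting the case $\eta=\gamma_j$, where $f_j$ vanishes, we get $\|VTUf-f\|\le14/15$. Thus $VTU$ is invertible.
\end{proof}

In proving that $t$ is good we may dispose of the signs at the outset. Given $H$, choose a finite $F\subset H\cap\supp a_t$ with $|a_t|(F)>\|a_t\|-\delta$, and a continuous $h:K\to\{-1,1\}$ which agrees with the sign of $a_t$ on $F$. Replacing $T$ by $f\mapsto T(hf)$ multiplies all the measures $\mu_\xi$, $a_s$, $b_s$ by $h$, which is an isometry. So we may assume that
\begin{equation}\label{sign}
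a_t(F)>\|a_t\|-\delta
\end{equation}
and verify \eqref{good} with $h=1$.

\begin{lemma}\label{cofgood}
Every long $t\le\theta'$ is $(\cf t,\delta)$-good for every $\delta>0$.
\end{lemma}

\begin{proof}
Given $t'$ and $H$, assume \eqref{sign}. By Lemma \ref{split}(4) we may apply Lemma \ref{block} with $G=H$, taking for each $\mathcal A_i$ the singletons $\{\xi\}$ with $\|\mu_\xi-b_t\|\le\|a_t\|$. Let $q=p$ and let $s_{i+1}$ be the point of $A_i$.
\end{proof}

To find good points for greater lengths we use a derivation. Fix $\epsilon>0$. For closed $S\subset[1,\theta']$ let $d(S)$ be the set of $t\in S$ such that $\{\mu_\xi:\xi\in S\cap I\}$ has norm diameter greater than $\epsilon$ for every neighborhood $I$ of $t$. Define the iterates $d^\rho$ by taking intersections at limit ordinals, and put $D_\rho=d^\rho([1,\theta'])$. The set $d^\rho(S)$ is a closed subset of $S^{(\rho)}$, and $d^\rho(S\cap I)=d^\rho(S)\cap I$ for clopen $I$. Every neighborhood of a point of $d^{\omega_1}(S)$ contains a point of rank $\omega_1$ in $S$, and hence a long point of $S$.

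\begin{lemma}\label{stable}
Suppose that $\|T\|\le1$. Let $\delta=\epsilon/62$, let $N>2/\delta$ be an integer, let $\beta$ be a successor ordinal and put $\rho=\omega_1(1+\beta)+1$. Then every open set $W$ which meets $D_{\rho N+\omega_1}$ contains an $(\omega_1^\beta,\delta)$-good point $t$ with $\|a_t\|\ge15\delta$.
\end{lemma}

\begin{proof}
For long $s$ let $g(s)=\|\mu_s\|+\|b_s\|$, so that $0\le g\le2$. Choose a long $t_N\in W\cap D_{\rho N}$. Suppose that $k\ge1$ and that a long $t_k\in W\cap D_{\rho k}$ has been chosen. Take a neighborhood $(t_k',t_k]\subset W$ such that Lemma \ref{split}(2) holds for $t_k$ on $(t_k',t_k)$, and put $S_k=D_{\rho(k-1)}\cap(t_k',t_k]$. If some long $s\in S_k$ has $g(s)>g(t_k)+\delta$, let $t_{k-1}=s$. Otherwise stop.

Since $N\delta>2$, the process stops at some $k\ge1$. Put $t=t_k$ and $S=S_k$, so that $t\in d^\rho(S)$. For long $s\in S\setminus\{t\}$ the numbers $\|\mu_s\|-\|\mu_t\|$ and $\|b_s\|-\|b_t\|$ are nonnegative, and their sum is at most $\delta$. By Lemma \ref{split}(2), for all such $s$,
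\begin{equation}\label{stab}
\|b_s-b_t\|\le\delta,\qquad
\|\mu_s-b_t\|=\|\mu_s\|-\|b_t\|\le\|a_t\|+\delta.
\end{equation}

Because $t\in d^{\omega_1+1}(S)$, the open set $\{\xi:\|\mu_\xi-\mu_t\|>\epsilon/2\}$ meets $d^{\omega_1}(S)$. It therefore contains a long point $s\in S$. Then
\[
31\delta<\|\mu_s-\mu_t\|\le\|\mu_s-b_t\|+\|a_t\|\le2\|a_t\|+\delta,
\]
and so $\|a_t\|\ge15\delta$.

To see that $t$ is good, let $t'$ and $H$ be given and assume \eqref{sign}. Put $r=\|a_t\|-\delta+\|b_t\|$, so that $\Phi(t,F)>r$. Since $t\in S^{(\rho)}$, the points of rank $\omega_1(1+\beta)$ in $S$ are cofinal in $t$. By Lemma \ref{block}(2) there are such a point $s\in(t',t)$ and a clopen $G\subset H$ with $\Phi(s,G)>r$. Lemma \ref{system} gives a system $(q,(s_\eta))$ of length $\omega_1^\beta$ in $G$, with long points in $S\cap(t',s]$ and $\Phi(s_\eta,q^{-1}(\eta))>r$. Extend $q$ to $H$ by the constant value $\omega_1^\beta$. The first inequality of \eqref{good} is contained in \eqref{stab}. For the second, let $Q=q^{-1}(\eta)$. By \eqref{stab},
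\[
(\mu_{s_\eta}-b_t)(Q)=a_{s_\eta}(Q)+(b_{s_\eta}-b_t)(Q)
>r-\|b_{s_\eta}\|-\delta\ge\|a_t\|-3\delta.\qedhere
\]
\end{proof}

We shall use a standard decomposition which goes back to \cite{BP}. If $\lambda=\sum_{j<\nu}\zeta_j$ with all $\zeta_j\ge1$, then
\begin{equation}\label{dec}
C(\lambda)\cong C(\nu)\oplus\Bigl(\sum_{j<\nu}C_0(\zeta_j)\Bigr)_{c_0}.
\end{equation}
With $\lambda_j=\sum_{i<j}\zeta_i$, the first summand consists of the functions constant on each $(\lambda_j,\lambda_{j+1}]$, and the second of those vanishing at every $\lambda_j$, $1\le j\le\nu$.

\begin{proposition}\label{factor}
Let $\alpha$ be an uncountable ordinal which is not a regular cardinal. If $D_{\omega^\alpha}\ne\emptyset$ for some $\epsilon>0$, then the identity of $C(\omega^{\omega^\alpha})$ factors through $T$.
\end{proposition}

\begin{proof}
We may assume that $\|T\|\le1$. Write $\alpha=\omega_1+\alpha'$, where $\alpha'\ge1$. Then $\omega^\alpha=\omega_1\omega^{\alpha'}$, and $\lambda=\omega^{\omega^\alpha}$ equals $\omega_1^{\omega^{\alpha'}}$. The ordinals $\lambda$, $\omega^\alpha$ and $\omega^{\alpha'}$ have the same cofinality $\nu$, and $\nu<\lambda$ by hypothesis.

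Let $\tau=\min D_{\omega^\alpha}$. For $\rho<\omega^\alpha$, $\tau$ is a limit point of $D_\rho$, so $D_\rho$ meets every tail of $[1,\tau)$. The ordinals $\min D_\rho<\tau$ are nondecreasing. Their supremum belongs to every $D_\rho$, $\rho<\omega^\alpha$, and so it is $\tau$. Hence $\cf\tau=\nu$.

Choose successor ordinals $\beta_j$, $j<\nu$, increasing to $\omega^{\alpha'}$. For $\beta=\beta_j$ the ordinal $\rho N+\omega_1$ of Lemma \ref{stable} is less than $\omega^\alpha$. So we can choose recursively $(\omega_1^{\beta_j},\delta)$-good points $t_j\in(\sup_{i<j}t_i,\tau)$ with $\|a_{t_j}\|\ge15\delta$, where $\delta=\epsilon/62$. By Lemmas \ref{sep} and \ref{sum}, for some cofinal $J\subset\nu$ the identity of
\[
E=\Bigl(\sum_{j\in J}C_0(\omega_1^{\beta_j})\Bigr)_{c_0}
\]
factors through $T$.

Write $\lambda=\sum_{j<\nu}\zeta_j$ with $1\le\zeta_j<\lambda$. The ordinals $\omega_1^{\beta_j}$ increase to $\lambda$, and $\nu<\lambda$. Hence $C(\nu)$ and the spaces $C_0(\zeta_j)$ are isometric to uniformly complemented subspaces of distinct summands of $E$. By \eqref{dec}, $C(\lambda)$ is isomorphic to a complemented subspace of $E$.
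\end{proof}

\begin{theorem}\label{unc}
Let $\lambda$ be an uncountable ordinal, let $\theta$ be any ordinal, and let $T$ be an operator from $C(\theta)$ onto $C(\lambda)$. Then the identity of $C(\lambda)$ factors through $T$. In particular $T$ preserves $C(\lambda)$.
\end{theorem}

\begin{proof}
By the classification we may assume either that $\lambda=\omega^{\omega^\alpha}$ with $\alpha$ as in Proposition \ref{factor}, or that $\lambda=\kappa\nu$ with $\kappa$ an uncountable regular cardinal and $1\le\nu\le\kappa$ a cardinal. There is an $\epsilon>0$ with $\|T^*m\|\ge\epsilon\|m\|$ for all $m$. Thus $\|\mu_\xi-\mu_{\xi'}\|\ge2\epsilon$ for $\xi\ne\xi'$, and $d$ is the ordinary topological derivation. In the first case, therefore, $\lambda\in D_{\omega^\alpha}$ and Proposition \ref{factor} applies.

Let $\lambda=\kappa\nu$. If $t$ is long and $\xi$ is as in Lemma \ref{split}(4), then $2\epsilon\le\|\mu_\xi-\mu_t\|\le2\|a_t\|$. Hence
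\begin{equation}\label{lower}
\|a_t\|\ge\epsilon.
\end{equation}
Put $t_j=\kappa(j+1)$ for $j<\nu$. These points have cofinality $\kappa$, so they are $(\kappa,\delta)$-good for all $\delta$ by Lemma \ref{cofgood}. If $\nu$ is infinite, Lemmas \ref{sep} and \ref{sum} with $\delta=\epsilon/15$ show that the identity of $(\sum_{j<\nu}C_0(\kappa))_{c_0}$ factors through $T$. By \eqref{dec} this space contains a complemented copy of $C(\kappa\nu)$, because $C(\nu)$ is complemented in $C(\kappa)\cong C_0(\kappa)$.

Finally let $\nu=n$ be finite. Identify $C(\kappa n)$ with $C(\kappa)^n$ and write $T=(T_j)_{j<n}$. Then $a_{t_j}$ is the moving part at $\kappa$ for the operator $T_j:C(\theta)\to C(\kappa)$, and the moving part depends linearly on the operator. Every nontrivial linear combination of the $T_j$ is onto $C(\kappa)$. Applying \eqref{lower} to these combinations shows that the $a_{t_j}$ are linearly independent.

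Choose points $x_l$, $l<n$, for which the matrix $(a_{t_j}(x_l))$ is invertible, and let $(r_{jk})$ be its inverse. The set $\bigcup_j\supp a_{t_j}$ is a countable set of long ordinals, so some clopen set $H$ meets it exactly in $\{x_l:l<n\}$. Define
\[
T'f=\Bigl(\sum_kr_{jk}T_k(1_Hf)\Bigr)_{j<n}.
\]
The moving part at $t_j$ for $T'$ is the unit mass at $x_j$. By Lemmas \ref{cofgood} and \ref{sum} with $\delta=1/15$, the identity of $C_0(\kappa)^n\cong C(\kappa n)$ factors through $T'$, and hence through $T$.
\end{proof}

Proposition \ref{factor} also applies to operators which are not onto. For a w$^*$-compact set $L$, let $s_\epsilon(L)$ consist of the points all of whose relative w$^*$-neighborhoods have diameter greater than $\epsilon$. The Szlenk index $\Sz(L)$ is the supremum over $\epsilon>0$ of the least $\rho$ with $s_\epsilon^\rho(L)=\emptyset$. The index $\Sz(T)$ is that of the image of the dual unit ball under $T^*$. We use three known facts, valid for all ordinals $\alpha$.
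\begin{itemize}
\item $C(\omega^{\omega^\alpha})$ has Szlenk index $\omega^{\alpha+1}$, \cite{Br2}.
\item The operators with $\Sz(T)\le\omega^\alpha$ form an injective and surjective operator ideal, \cite{Br1}.
\item If $\Sz(L)\le\omega^\alpha$, then the w$^*$-closed absolutely convex hull of $L$ has Szlenk index at most $\omega^\alpha$, \cite[Theorem 1.1]{C}.
\end{itemize}

\begin{theorem}\label{szl}
Let $\alpha$ be an uncountable ordinal which is not a regular cardinal. For any ordinals $\theta,\theta'$ and any operator $T:C(\theta)\to C(\theta')$ the following are equivalent.
\begin{enumerate}
\item The identity of $C(\omega^{\omega^\alpha})$ factors through $T$.
\item $T$ preserves $C(\omega^{\omega^\alpha})$.
\item $\Sz(T)>\omega^\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by the first two facts. Assume (3), and for closed $S\subset[1,\theta']$ write $L(S)=\{\mu_\xi:\xi\in S\}$. The image of the dual ball is the w$^*$-closed absolutely convex hull of $L=L([1,\theta'])$. By the third fact, $s_{2\epsilon}^{\omega^\alpha}(L)\ne\emptyset$ for some $\epsilon>0$.

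If $m\in s_{2\epsilon}(L(S))$, there is a net $(\xi_i)$ in $S$ with $\mu_{\xi_i}\to m$ in the w$^*$-topology and $\|\mu_{\xi_i}-m\|>\epsilon$. A cluster point $t$ of this net satisfies $\mu_t=m$ and $t\in d(S)$. Thus $s_{2\epsilon}(L(S))\subset L(d(S))$. By induction, using compactness at limit ordinals, $s_{2\epsilon}^\rho(L)\subset L(D_\rho)$ for all $\rho$. Hence $D_{\omega^\alpha}\ne\emptyset$, and Proposition \ref{factor} gives (1).
\end{proof}

\begin{remark}
For these $\alpha$ it follows that the operators of Szlenk index at most $\omega^\alpha$ form the only maximal ideal in the algebra of operators on $C(\omega^{\omega^\alpha})$. Also, a complemented subspace of $C(\omega^{\omega^\alpha})$ with Szlenk index $\omega^{\alpha+1}$ contains a complemented copy of the whole space. Since that space is isomorphic to its $c_0$-sum, the two are isomorphic by the decomposition method.
\end{remark}

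\section{Random Sets and the Wolfe Index}

We turn to countable ordinals. The operators will be built from random sets of ordinals which contain each point with probability near one, but are unlikely to meet all the gaps of a complicated finite set.

Let $\mathcal F$ be a nonempty family of finite sets of ordinals which is closed under taking subsets. An \emph{extension} of $F$ is a set $F\cup\{\xi\}$ with $\xi$ smaller than every element of $F$. For $F\in\mathcal F$ define recursively
\[
r_{\mathcal F}(F)=\sup\{r_{\mathcal F}(F')+1:F'\in\mathcal F\text{ is an extension of }F\},
\]
and call $r(\mathcal F)=r_{\mathcal F}(\emptyset)$ the \emph{order} of $\mathcal F$. If some map from $\mathcal F$ to $\mathcal G$ takes extensions to extensions, then $r(\mathcal F)\le r(\mathcal G)$.

The family $\mathcal F\vee\mathcal G=\{F\cup G:F\in\mathcal F,\ G\in\mathcal G\}$ has order at most the natural sum $r(\mathcal F)\oplus r(\mathcal G)$. Indeed, the maximum of $r_{\mathcal F}(F)\oplus r_{\mathcal G}(G)$, over the partitions of a given set into $F\in\mathcal F$ and $G\in\mathcal G$, decreases strictly under extension. In particular the families of order less than $\omega^\beta$ are closed under $\vee$.

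\begin{definition}
A set $A$ of ordinals \emph{splits} a finite set $F$ if $A$ meets $[\xi,\xi')$ whenever $\xi<\xi'$ belong to $F$. For a random subset $A$ of a countable interval $[0,\rho)$ and $0<\epsilon\le1$, let
\[
\mathcal F_\epsilon(A)=\{F\subset[0,\rho):F\text{ is finite and }\mathbb P(A\text{ splits }F)\ge\epsilon\}.
\]
For $\beta\ge1$ let $\mathcal R_\beta$ be the set of countable ordinals $\rho$ such that for every $\delta\in(0,1)$ there is a random set $A\subset[0,\rho)$ with
\[
\mathbb P(\xi\in A)\ge1-\delta\quad(\xi<\rho),\qquad
r(\mathcal F_\epsilon(A))<\omega^\beta\quad(0<\epsilon\le1).
\]
\end{definition}

Clearly $\mathcal R_\beta$ increases with $\beta$, contains the finite ordinals, and is an initial segment of the ordinals.

\begin{lemma}\label{closure}
If $\rho_1,\rho_2,\ldots\in\mathcal R_\beta$, then $\rho_2\rho_1\in\mathcal R_\beta$ and $\sum_n\rho_n\in\mathcal R_{\beta+1}$.
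\end{lemma}

\begin{proof}
Fix $\delta$, and let $A_n\subset[0,\rho_n)$ be independent random sets as in the definition.

For the product, let $B$ be a further random set which contains each $\xi<\rho_1$ independently with probability $1-\delta$. The interval $[0,\rho_2\rho_1)$ is the union of the blocks $\{\rho_2\xi+\eta:\eta<\rho_2\}$, $\xi<\rho_1$. The set
\[
A=\{\rho_2\xi+\eta:\xi\in A_1\cap B,\ \eta\in A_2\}
\]
contains each point with probability at least $1-3\delta$. Given $\epsilon$, choose $N$ with $(1-\delta)^N<\epsilon$, and let $F\in\mathcal F_\epsilon(A)$.

If $A$ splits $F$ and $F$ has two points in block $\xi$, then $\xi\in B$. Hence there are fewer than $N$ such blocks. The part of $F$ in each of them is a translate of a member of $\mathcal F_\epsilon(A_2)$. The remaining points $y_1<\dots<y_m$ of $F$ lie in distinct blocks $\xi_1<\dots<\xi_m$. If $A$ meets $[y_l,y_{l+1})$, then $A_1$ meets $[\xi_l,\xi_{l+1}]$. It follows that $\{\xi_l:l\text{ odd}\}$ and $\{\xi_l:l\text{ even}\}$ belong to $\mathcal F_\epsilon(A_1)$.

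Let $\mathcal G_1$ consist of the sets whose points lie in distinct blocks, the indices of which form a member of $\mathcal F_\epsilon(A_1)$. Let $\mathcal G_2$ consist of the sets $\rho_2\xi+F'$ with $\xi<\rho_1$ and $F'\in\mathcal F_\epsilon(A_2)$. The coordinate maps take extensions to extensions, so $r(\mathcal G_k)\le r(\mathcal F_\epsilon(A_k))<\omega^\beta$ for $k=1,2$. We have shown that each member of $\mathcal F_\epsilon(A)$ is a union of two members of $\mathcal G_1$ and $N$ members of $\mathcal G_2$. Hence $r(\mathcal F_\epsilon(A))<\omega^\beta$. Since $\delta$ was arbitrary, $\rho_2\rho_1\in\mathcal R_\beta$.

For the sum, divide $[0,\sum\rho_n)$ into consecutive blocks of types $\rho_n$, and let $A$ be the union of the translates of the $A_n$ to these blocks. A member of $\mathcal F_\epsilon(A)$ meets the $n$th block in a translate of a member of $\mathcal F_\epsilon(A_n)$. Thus the members contained in the first $n$ blocks form a family of order less than $\omega^\beta$. Consequently $r_{\mathcal F_\epsilon(A)}(\{\xi\})<\omega^\beta$ for every $\xi$, and $r(\mathcal F_\epsilon(A))\le\omega^\beta$.
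\end{proof}

\begin{lemma}\label{random}
If $\zeta<\omega_1$ and $\rho<\omega^{\omega^\zeta}$, then $\rho\in\mathcal R_{1+\zeta}$.
\end{lemma}

\begin{proof}
We use induction on $\zeta$. The case $\zeta=0$ and the limit case are immediate. Suppose that the assertion holds for $\zeta$. The ordinal $\omega^{\omega^\zeta}$ is the sum of a sequence of smaller ordinals. By Lemma \ref{closure} it belongs to $\mathcal R_{1+\zeta+1}$, and so do its finite powers. These are cofinal in $\omega^{\omega^{\zeta+1}}$.
\end{proof}

We now recall the Wolfe index, \cite{W}, \cite{A2}. Let $L$ be a set of probability measures on a compact space $K$. Then $P_0(\epsilon,L)$ is the set of pairs $(m,G)$ with $m\in L$, $G$ open and $m(G)\ge\epsilon$. For $\gamma>0$, such a pair belongs to $P_\gamma(\epsilon,L)$ if there are $(m_n,G_n)\in P_{\gamma_n}(\epsilon,L)$ such that $m_n\to m$ in the w$^*$-topology, the $G_n$ are disjoint, and $\overline{\bigcup G_n}\subset G$. Here $\gamma_n+1=\gamma$ for all $n$ if $\gamma$ is a successor, and $\gamma_n\uparrow\gamma$ if $\gamma$ is a limit. The following result of Alspach \cite{A2} is contained in \cite[Theorem 3.1 and Lemma 3.2]{A3}.

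\begin{theorem}\label{AW}
Let $K$ be a countable compact metric space and let $L$ be a countable w$^*$-closed set of probability measures on $K$ for which the evaluation map from $C(K)$ to $C(L)$ is onto. If $\beta<\omega_1$ and this map preserves $C(\omega^{\omega^\beta})$, then there is an $\epsilon>0$ such that $P_\gamma(\epsilon,L)\ne\emptyset$ for all $\gamma<\omega^\beta$.
\end{theorem}

\begin{proposition}\label{example}
Let $\zeta<\omega_1$, $1\le\alpha<\omega^{\zeta+1}$ and $0<\delta<1/2$. There is a positive operator $T$ from $C(\omega^{\omega^\alpha})$ onto itself, with $T1=1$ and $\|T^*m\|\ge(1-2\delta)\|m\|$ for all $m$, which does not preserve $C(\omega^{\omega^{1+\zeta+1}})$.
\end{proposition}

\begin{proof}
Put $\rho=\omega^\alpha$ and $\beta=1+\zeta+1$. By Lemma \ref{random}, $\rho+1\in\mathcal R_\beta$. Let $A\subset[0,\rho]$ be a corresponding random set for the given $\delta$.

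Let $\mathcal T$ be the tree of finite sequences $t=((\xi_1,n_1),\dots,(\xi_k,n_k))$ with $\rho>\xi_1>\dots>\xi_k$ and $n_i\in\mathbb N$. Put $o(t)=\xi_k$ and $o(\emptyset)=\rho$. Let $[t]$ be the set of nonempty initial segments of $t$. Let $M=\{[t]:t\in\mathcal T\}$ and let $K$ consist of all subsets of members of $M$. Since $\mathcal T$ has no infinite chain, $K$ and $M$ are countable closed subsets of $\{0,1\}^{\mathcal T}$.

Suppose that $Y\in K$ has longest element $t$, with $t=\emptyset$ if $Y$ is empty. Every other member of the neighborhood $\{Y'\in K:Y'\cap[t]=Y\}$ contains a proper extension of the sequence $t$. By induction, $Y$ has rank at most $o(t)$ in $K$. On the other hand, $[t^\frown(\xi,n)]\to[t]$ as $n\to\infty$ for each $\xi<o(t)$, so $[t]$ has rank at least $o(t)$ in $M$. Thus $K^{(\rho)}=M^{(\rho)}=\{\emptyset\}$, and both spaces are homeomorphic to $[1,\omega^\rho]$ by \cite{MS}.

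Let $m_t$ be the distribution of the random point
\[
X_t=\{s\in[t]:o(s)\in A\}
\]
of $K$. For each value of $A$ the map $[t]\mapsto X_t$ is continuous. By dominated convergence $[t]\mapsto m_t$ is w$^*$-continuous. The measure $m_t$ gives mass at least $1-\delta$ to the set of $Y\in K$ with longest element $t$, and these sets are disjoint for distinct $t$. Hence
\[
\Bigl\|\sum c_tm_t\Bigr\|\ge(1-2\delta)\sum|c_t|.
\]
It follows that $L=\{m_t:t\in\mathcal T\}$ is w$^*$-homeomorphic to $M$. The evaluation map $T:C(K)\to C(L)$ is positive, satisfies $T1=1$ and the stated lower bound, and is therefore onto.

Fix $\epsilon\in(0,1]$ and write $\mathcal F=\mathcal F_\epsilon(A)$. We prove the following by induction on $\gamma$.

\smallskip
\emph{Let $(m_t,G)\in P_\gamma(\epsilon,L)$. Let $F\subset[0,\rho]$ be a finite set with $\min F=o(t)$, such that $A$ splits $F$ whenever $X_t\in G$. Then $F\in\mathcal F$ and $r_{\mathcal F}(F)\ge\gamma$.}
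\smallskip

Since $\mathbb P(X_t\in G)\ge\epsilon$, we have $F\in\mathcal F$. This settles the case $\gamma=0$. Let $\gamma>0$ and take $(m_{t_n},G_n)\in P_{\gamma_n}(\epsilon,L)$ as in the definition. Then $[t_n]\to[t]$, and for all large $n$ the following hold.
\begin{enumerate}
\item[(a)] $[t]\subset[t_n]$.
\item[(b)] No subset of $[t]$ belongs to $G_n$.
\item[(c)] If $Y\subset[t_n]$ and $Y\in G_n$, then $Y\cap[t]\in G$.
\end{enumerate}
Here (a) is clear, and (b) holds because $[t]$ has finitely many subsets and the $G_n$ are disjoint. If (c) failed infinitely often, there would be, along a subsequence, sets $Y_n\subset[t_n]$ in $G_n$ with $Y_n\cap[t]$ equal to a fixed $Y\notin G$. Then $Y_n\to Y$, contrary to $\overline{\bigcup G_n}\subset G$.

Let $n$ be large and suppose that $X_{t_n}\in G_n$; this event has probability at least $\epsilon$. By (a) and (c), $X_t=X_{t_n}\cap[t]\in G$, so $A$ splits $F$. By (b) there is an $s\in[t_n]\setminus[t]$ with $o(s)\in A$, and $o(t_n)\le o(s)<o(t)$. Thus $F_n=F\cup\{o(t_n)\}$ is an extension of $F$ which is split by $A$ whenever $X_{t_n}\in G_n$. By the inductive hypothesis $r_{\mathcal F}(F)\ge\gamma_n+1$ for all large $n$. This proves the assertion.

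Taking $F=\{o(t)\}$, we see that $P_\gamma(\epsilon,L)\ne\emptyset$ implies $\gamma<r(\mathcal F)$. Since $r(\mathcal F)<\omega^\beta$ for each $\epsilon$, Theorem \ref{AW} shows that $T$ does not preserve $C(\omega^{\omega^\beta})$.
\end{proof}

The matching lower bound is Bourgain's theorem \cite{B}, which we quote in the form given in \cite[Theorem 2.3]{KL2}: if $K$ is compact and $\alpha<\omega_1$, then every operator defined on $C(K)$ with Szlenk index greater than $\omega^\alpha$ preserves $C(\omega^{\omega\alpha})$. Combining it with the results above gives the classification.

\begin{theorem}\label{main}
Let $\lambda$ be an infinite ordinal, and let $\omega^{\omega^\alpha}\le\lambda<\omega^{\omega^{\alpha+1}}$. There is an operator from $C(\lambda)$ onto itself which does not preserve $C(\lambda)$ if and only if
\[
2\le\alpha<\omega_1\qquad\text{and}\qquad\alpha\ne\omega^\alpha.
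\]
More precisely:
\begin{enumerate}
\item If $\alpha\ge\omega_1$, the identity of $C(\lambda)$ factors through every surjection on $C(\lambda)$.
\item If $\omega^\zeta\le\alpha<\omega^{\zeta+1}<\omega_1$, every surjection on $C(\lambda)$ preserves $C(\omega^{\omega^{1+\zeta}})$, and some surjection on $C(\lambda)$ does not preserve $C(\omega^{\omega^{1+\zeta+1}})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem \ref{unc}. In (2) we may take $\lambda=\omega^{\omega^\alpha}$. A surjection on this space has Szlenk index $\omega^{\alpha+1}$, and $\omega\alpha\ge\omega^{1+\zeta}$. So Bourgain's theorem gives the first half of (2), and Proposition \ref{example} gives the second.

For $1\le\alpha<\omega_1$ it follows from (2) that a surjection which does not preserve the space exists exactly when $1+\zeta<\alpha$. If $\zeta=0$, this means $\alpha\ge2$. If $1\le\zeta<\omega$, it always holds, and $\alpha\ne\omega^\alpha$. If $\zeta$ is infinite, then $1+\zeta=\zeta\le\omega^\zeta\le\alpha$, and equality holds throughout exactly when $\alpha=\omega^\alpha$. Finally, if $\alpha=0$, then $C(\lambda)$ is isomorphic to $c_0$. A surjection on it is not weakly compact and therefore preserves $c_0$, \cite{P}.
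\end{proof}

In the countable case the positive results hold for operators defined on any $C(K)$-space. This is not so for Theorem \ref{unc}. The interval $[1,\lambda]$ embeds in a cube $\{0,1\}^\Gamma$, and restriction maps $C(\{0,1\}^\Gamma)$ onto $C(\lambda)$. The cube satisfies the countable chain condition, so its function space contains no copy of $c_0(\omega_1)$, \cite{R}, and hence no copy of $C(\lambda)$ for uncountable $\lambda$. Our proof of Theorem \ref{szl} also uses the order of the range, through Lemma \ref{split}. We have not determined the best possible form of that theorem for operators from $C(\theta)$ into an arbitrary Banach space.

\end{document}
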